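\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{reOps}{Theorem~\ref{thm:ops}}
\newtheorem*{reMIS}{Theorem~\ref{thm:mis}}
\newtheorem*{reOther}{Theorem~\ref{thm:other}}

\newcommand{\MM}{\mathcal{M}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Set}{\textsc{Set}}
\newcommand{\Count}{\textsc{Count}}
\newcommand{\Find}{\textsc{Find}}
\newcommand{\Compress}{\textsc{Compress}}

\begin{document}

\title{Distributed dynamic Maximal Independent Set and other problems\\ below the $\sqrt m$ barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A network whose links appear and disappear must repair the structures that it maintains, preferably in few rounds and with few messages. For Maximal Independent Set (MIS) in the CONGEST model, the best deterministic algorithms use $O(\min\{\Delta,m^{3/4}\})$ messages and $O(1)$ rounds per update (Assadi et al.~[STOC18]), or $\tilde O(m^{2/3})$ messages and polylogarithmically many rounds (Antaki et al.~[ITCS22]). Gupta and Khan asked whether $O(\min\{\Delta,\sqrt m\})$ can be reached with $O(1)$ rounds and adjustments.

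We answer the distributed form of this question with a polynomially smaller bound. Our algorithm is deterministic, and uses amortized $O(1)$ rounds, $O(1)$ adjustments and
\[O(\min\{\Delta,\ \sqrt n\log n,\ m^{1/3}\log m\})\]
messages per update, where $m$ is a known upper bound on the number of edges. Earlier deterministic bounds were no better than $O(n)$ on dense graphs. The new bound is below the $n^{1-o(1)}$ conditional lower bound on the update time of combinatorial centralized algorithms against an adaptive adversary.

We obtain the same message bound for Maximal Matching and $(\Delta+1)$-Coloring. All the results follow from one elementary distributed data structure.
\end{abstract}

\section{Introduction}
A dynamic graph algorithm keeps a solution up to date while edges are inserted and deleted. In the distributed version of this task the graph is also the communication network. An update is noticed only by its two endpoints, and the vertices restore the solution by exchanging short messages~\cite{PPS16,CHK16}. The cost is measured by the number of \emph{rounds}, of \emph{messages}, and of \emph{adjustments} (changes of the output of a vertex). Distributed dynamic algorithms are usually obtained by implementing a centralized one, with the aim of matching its update time in the number of messages~\cite{AOSS18,ALS22}. We show that one can do polynomially better than this.

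Let $G=(V,E)$ be a graph on $n$ vertices that starts without edges, never has more than $m$ edges, and never has a degree above $\Delta$. A set $\MM\subseteq V$ is a \emph{maximal independent set} (MIS) if no edge lies inside $\MM$ and every vertex outside $\MM$ has a neighbour in it. We write
\[\mu=\min\{\Delta,\ \sqrt n\log n,\ m^{1/3}\log m\},\]
and assume $n,m,\Delta\ge2$.

\subsection*{Fully Dynamic Maximal Independent Set}
Censor-Hillel, Haramaty and Karnin~\cite{CHK16} maintained an MIS against an oblivious adversary with expected $O(1)$ rounds and adjustments and $O(\Delta)$ messages per update. Against such an adversary the centralized update time is now polylogarithmic~\cite{BDHSS19,CZ19,BBDFL26}.

Much less is known for deterministic algorithms, or whenever the adversary may look at the output. Assadi, Onak, Schieber and Solomon~\cite{AOSS18} achieved $O(\min\{\Delta,m^{3/4}\})$ amortized time, and as many messages with $O(1)$ rounds and adjustments. Gupta and Khan~\cite{GK18} lowered the centralized bound to $O(\min\{\Delta,m^{2/3}\})$. They asked for $O(\min\{\Delta,\sqrt m\})$, preferably in a form that works in the CONGEST model with $O(1)$ amortized rounds and adjustments. Antaki, Liu and Solomon~\cite{ALS22} then gave a distributed algorithm with $\tilde O(m^{2/3})$ messages and polylogarithmically many rounds. Recently Chen, Fan and Zhang~\cite{CFZ26} obtained a randomized centralized algorithm with $\tilde O(m^{5/8})$ update time against an adaptive adversary. None of these bounds improves on $O(n)$ for dense graphs.

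In the centralized setting there is a reason for this. Under the combinatorial Boolean matrix multiplication hypothesis, Bernstein, Bhattacharya, Fischer, Kiss and Saranurak~\cite{BBFKS26} showed that every combinatorial algorithm against an adaptive adversary needs $n^{1-o(1)}$ amortized time on dense graphs, and hence $m^{1/2-o(1)}$. So implementing such an algorithm step by step cannot lead below $m^{1/2-o(1)}$ messages. Our main result passes this barrier.

\begin{theorem}[Fully dynamic MIS (distributed)]\label{thm:mis}
In the CONGEST model, an MIS can be maintained deterministically under edge insertions and deletions with amortized $O(1)$ rounds, at most $2$ adjustments, and $O(\min\{\Delta,\sqrt n\log n,m^{1/3}\log m\})$ messages per update.
\end{theorem}

\noindent\textbf{Remark:} The theorem is about communication. Some vertices store parts of the graph and compute on them. This takes polynomial time and space, and is free in the CONGEST model. We do not improve the centralized update time, and the centralized form of the question of Gupta and Khan remains open. The term $m^{1/3}\log m$ requires that the vertices know the bound $m$, while the other two terms require only $n$. The network need not be connected, and a deleted edge is lost at once.

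\medskip
We also prove the following two results.
\begin{enumerate}
\item \textbf{Dynamic neighbourhood operations}\\
Let every vertex carry an integer \emph{label} of $O(\log n)$ bits, all labels being initially equal to a known value. Call a vertex \emph{exposed} if its label is $0$ and none of its neighbours has label $1$. A vertex $v$ may invoke the following operations.
\begin{itemize}[nosep]
\item $\Set(v,a)$ changes the label of $v$ to $a$.
\item $\Count(v,J)$ returns the number of neighbours of $v$ with a label in the interval $J$.
\item $\Find(v)$ returns an exposed neighbour of $v$, if there is one.
\item $\Find_0(v)$ returns a neighbour of $v$ with label $0$, if there is one.
\end{itemize}

\begin{theorem}[Neighbourhood operations]\label{thm:ops}
Any sequence of $U$ edge updates and $Q$ operations, performed one at a time, can be processed deterministically in $O(U+Q)$ rounds with $O((U+Q)\mu)$ messages. An edge update and a \Count{} each take a fixed constant number of rounds. A \Count{} uses $O(1)$ messages, and two of them may run concurrently. A vertex that invokes an operation knows when it has ended.
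\end{theorem}

\item \textbf{Dynamic Maximal Matching and Coloring}\\
For these problems the deterministic distributed algorithms of~\cite{ALS22} use about $\sqrt m$ messages per update. The best deterministic centralized bound for maximal matching in terms of $n$ is $n^{1/2+o(1)}$~\cite{CKS26}.

\begin{theorem}[Matching and Coloring]\label{thm:other}
The following can be maintained deterministically with amortized $O(1)$ adjustments and $O(\mu)$ messages per update:
(a) a maximal matching, in amortized $O(1)$ rounds, if a deleted edge may carry one last message at any time during its update;
(b) a $(\Delta+1)$-coloring, in amortized $O(\log\Delta)$ rounds, if $\Delta$ is known.
\end{theorem}
\end{enumerate}

\section{Overview}
We use the CONGEST model~\cite{Peleg00}. The vertices have distinct identifiers of $O(\log n)$ bits and work in synchronous rounds. In a round each edge carries one message of $O(\log n)$ bits (a \emph{word}) in each direction. An update wakes its two endpoints in the same round, and any other vertex acts only after it receives a message. The next update arrives when the algorithm has finished. An amortized bound $c$ means that every sequence of $U$ updates costs at most $cU$.

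The simple algorithm of~\cite{AOSS18} makes only $O(1)$ adjustments per update. It is expensive because a vertex that changes its status tells all its neighbours. The faster algorithms of~\cite{AOSS18,GK18} avoid this by giving priority to vertices of low degree, which changes the MIS that is maintained. We keep the simple algorithm and change how the news travels. A vertex may hand its adjacency list to a nearby \emph{keeper}, who then follows the status of its neighbours on its behalf. If many neighbours of $v$ share a keeper, one message from $v$ serves them all.

Collecting topology at cluster leaders is a classical idea, for instance in the sparse partitions of Awerbuch and Peleg~\cite{AP90}. The difficulty here is that the adversary knows the clusters. He can cut a vertex off from its keeper, and then its list has to be sent somewhere else. For a budget of about $T$ messages per update, we therefore make sure that each edge supports only $O(T)$ words of delegated data. Three constructions respect this limit.

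First, vertices of low degree with a common neighbour are packed into \emph{bundles} of total degree $\Theta(T)$. There are then only $O(m/T)$ \emph{units}, that is, bundles and vertices of high degree. Second, a vertex that sees $T$ units with $O(T)$ words each becomes their \emph{hub}, and uses one edge for each of them. Third, a vertex with a list of length about $kT$ must reach its hub by $k$ edge-disjoint paths. For this, hubs place \emph{ports} at their neighbours. Either many neighbours of the vertex hold no port, and it can open a hub of its own, or many hold one, and then $k$ of these ports lead to the same hub.

Every hub accounts for $\Omega(T)$ units or unused ports, so there are $O(m/T^2)$ hubs. This is $O(T)$ for $T\approx m^{1/3}$, and any vertex can afford to write to all the hubs that it sees. Finally, lists are always moved by $T$ senders in parallel, which keeps the amortized number of rounds constant.

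\section{Dynamic MIS}\label{sec:mis}
We first express the simple algorithm of Assadi et al.~\cite{AOSS18} in terms of the neighbourhood operations. Let $\MM$ be the set of vertices with label $1$, all other labels being $0$. Initially $\MM=V$. An independent set $\MM$ is maximal exactly when no vertex is exposed. Each edge update is first passed to the data structure of Theorem~\ref{thm:ops}. The algorithm then continues as follows.

\begin{itemize}
\item \textbf{Insertion of an edge $uv$:} The endpoints compare their labels. If both are $1$, the endpoint with the larger identifier, say $v$, calls $\Set(v,0)$. It then calls $\Find(v)$ repeatedly. Each vertex $w$ that is returned is asked to call $\Set(w,1)$ and to report back. The update ends when $\Find(v)$ returns nothing.
\item \textbf{Deletion of an edge $uv$:} Each endpoint tests with one \Count{} whether it is exposed. If it is, it sets its label to $1$.
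\end{itemize}

After an insertion, $v$ has the neighbour $u$ in $\MM$, so only neighbours of $v$ can be exposed. Adding an exposed vertex preserves independence and exposes nobody. Hence $\MM$ is an MIS when the loop ends. After a deletion only an endpoint can be exposed, and only if the other endpoint is in $\MM$. So at most one endpoint calls \Set, and the two need not communicate.

At most one vertex leaves $\MM$ in an update. Since $\MM=V$ initially, the total number of vertices that enter is at most the total number that leave. There is one \Set{} and at most one \Find{} for each adjustment. This proves the following.

\begin{theorem}\label{thm:red}
An MIS can be maintained over $U$ edge updates with at most $2U$ adjustments, using $O(U)$ neighbourhood operations and $O(U)$ further rounds and messages.
\end{theorem}

\section{Improved algorithm for Fully Dynamic MIS}
We now build the data structure. Let $T=\max\{2,\lceil\min\{\sqrt n,(2m)^{1/3}\}\rceil\}$, so that
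\begin{equation}\label{eq:T}
\min\{n,\,2m/T\}\le T^2 .
\end{equation}

Every vertex belongs to one of two \emph{classes}, \emph{light} or \emph{heavy}, and is initially light. A light vertex turns heavy when its degree reaches $2T$. A heavy vertex turns light when its degree drops to $T$. Thus light vertices have degree below $2T$, and heavy vertices have degree above $T$.

The \emph{list} $L(w)$ consists of all neighbours of $w$ if $w$ is light, and of its heavy neighbours if $w$ is heavy. The \emph{record} of $w$ consists of $L(w)$, the labels of $w$ and of the vertices in $L(w)$, and a \emph{flag}. The flag is raised if $w$ is heavy and has a light neighbour with label $1$. The record has $O(|L(w)|+1)$ words, and it determines whether $w$ is exposed.

\subsection{Units, hubs and stores}
A \emph{bundle} is a set of light vertices with a designated common neighbour, its \emph{head}, and with a sum of degrees in $[T,4T)$. Bundles are disjoint. A light vertex in no bundle is \emph{loose}. A \emph{unit} is a bundle or a single heavy vertex, and a heavy vertex is its own head.

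A unit is either \emph{unattached} or \emph{attached} to one \emph{hub}. A hub is located at a vertex $s$, its \emph{center}, and is opened with a set of edges at $s$, its \emph{ports}. Ports may later be \emph{lost}, and a hub never gains new ones. An attached unit has a \emph{weight}, and reaches the center through \emph{links}. There are two kinds of hubs.

\begin{itemize}
\item A \emph{direct hub} is opened with $T$ units and $T$ ports, one for each unit. The port joins $s$ to a member of the unit and is its only link. These units have weight $1$. A vertex may be the center of several direct hubs.
\item A \emph{relay hub} has a \emph{rank} $k\in\{1,2,4,\dots\}$ and is opened with $4kT$ ports, all \emph{vacant}. We say that $x$ \emph{holds} the vacant port $xs$. A heavy vertex $w$ attaches by \emph{occupying} $k$ vacant ports $xs$ with $x$ adjacent to $w$. Its links are the $k$ paths $w,x,s$. An occupied port never becomes vacant again. The center $s$ is itself attached to the hub, without links, and is called its \emph{founder}. All these units, including the founder, have weight $k$.
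\end{itemize}

A \emph{store} is a loose vertex, an unattached unit, or a hub. Every vertex is a \emph{member} of exactly one store. The \emph{keeper} of the store is, respectively, the vertex itself, the head, or the center. A store is named by its kind and $O(1)$ words: the smallest identifier in a bundle, the identifier of a single vertex, or the identifier of the center together with an index.

A member reaches its keeper by a \emph{route} of length at most $3$. A vertex in a bundle first goes to the head. If the bundle is attached, the route continues to the member incident with the port, and from there to the center. An attached heavy vertex uses any of its unbroken links. Let
\[\Ss(v)=\{\text{the store of }w \;:\; v\in L(w)\}.\]
The vertex $v$ can reach the keeper of each store in $\Ss(v)$ in at most $4$ hops, through any such $w$.

All vertices are initially loose. The following invariants hold between operations.
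\begin{enumerate}[label=(I\arabic*),nosep]
\item Every keeper holds the current records of the members of its store.
\item Every vertex knows the classes of its neighbours, and a heavy vertex knows the labels of its light neighbours. Every $v\in L(w)$ knows the name of the store of $w$, and also the degree of $w$ if $w$ is loose. Every vertex knows the ports, links and bundles in which it takes part.
\item Every open hub has lost fewer than half of its ports. Every attached unit other than a founder has an unbroken link.
\item Only heavy vertices hold vacant ports, and each holds at most one of each rank. A vertex is the center of at most one open relay hub, and if so it is attached to that hub.
\end{enumerate}

\begin{lemma}\label{lem:hubs}
There are at most $T^2$ heavy vertices, at most $T$ open relay hubs of each rank, and fewer than $6T$ open hubs altogether.
\end{lemma}
\begin{proof}
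Bundles are disjoint and have total degree at least $T$, and heavy vertices have degree above $T$. By~\eqref{eq:T} there are at most $T^2$ of each.

By (I3), an open direct hub has more than $T/2$ ports left. These belong to distinct units, and there are at most $2T^2$ units. So fewer than $4T$ direct hubs are open.

Let $S_k$ be the number of open relay hubs of rank $k$, and let $N_k$ be the number of vertices attached to them. Then $\sum_kN_k\le T^2$. Each of these hubs has more than $2kT$ ports left. By (I4) at most $T^2$ of all these ports are vacant, and at most $kN_k$ are occupied. Hence
\[S_k\le\frac{T^2+kN_k}{2kT}=\frac{T}{2k}+\frac{N_k}{2T}\le T .\]
Summing over the powers of two gives $\sum_kS_k\le T+T/2$.
\end{proof}

The \emph{edges of a unit} are the edges on its links and, for a bundle, those between its members and its head.

\begin{lemma}\label{lem:cong}
Every edge is an edge of at most four units.
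\end{lemma}
\begin{proof}
An edge of a unit is either incident with a member of the unit, or is a port of a relay hub that the unit occupies. The first case applies to at most one unit for each endpoint. So does the second, since an endpoint is the center of at most one open relay hub.
\end{proof}

Consequently, if every unit sends $O(r)$ words along each of its edges, in the direction of the keeper or away from it, all the words arrive within $O(r)$ rounds. We give each such step a fixed number of rounds, large enough for the worst case. Messages carry a round counter, so that every vertex that is woken knows the schedule.

\subsection{Reducing the number of stores}
A heavy vertex $v$ runs the procedure $\Compress(v)$ before it writes to the stores in $\Ss(v)$. Note that $v$ is in the list of each of its neighbours. The procedure applies the following rules for as long as possible. By (I2), $v$ can check their conditions without communication.

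\paragraph{Rule 1 (bundling).} Suppose that $v$ has $T$ loose neighbours whose degrees lie in $[d,2d)$, where $d$ is a power of two. Then $v$ divides these $T$ vertices into unattached bundles with head $v$. It fills one bundle at a time until the sum of degrees reaches $T$, and adds any remainder to the last completed bundle. The total is at least $T$ and every degree is below $2T$, so each sum lies in $[T,4T)$. The $T$ vertices send their records to $v$ in parallel, and tell their lists the names of their new stores.

\paragraph{Rule 2 (attaching).} Suppose that $\Ss(v)$ contains $2T$ unattached units. Call a unit \emph{large} if it is a heavy vertex $w$ with $|L(w)|\ge8T$, and \emph{small} otherwise. The vertex $v$ asks the heavy vertices among these $2T$ units whether they are large. One of two cases occurs.

\begin{enumerate}[label=(\alph*)]
\item \emph{$T$ of the units are small.} Then $v$ opens a direct hub for these $T$ units. The port of each unit is an edge from $v$ to one of its members. The heads send their records to $v$ in parallel.

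\item \emph{$T$ of the units are large.} Then $v$ lets these $T$ vertices choose a hub one after another. For a vertex $w$, let $k$ be the power of two with $8kT\le|L(w)|<16kT$. The vertex $w$ asks every $x\in L(w)$ for the center of the vacant port of rank $k$ that $x$ holds, if any.
\begin{itemize}[nosep]
\item If at least $4kT$ of them hold none, $w$ opens a relay hub of rank $k$. Its ports are the edges to $4kT$ of these vertices, and $w$ is the founder.
\item Otherwise more than $4kT$ of them hold one. By Lemma~\ref{lem:hubs} these ports belong to at most $T$ hubs, so $k$ of them belong to the same hub. The vertex $w$ occupies these $k$ ports, and their holders inform the center.
\end{itemize}
When all $T$ vertices have chosen, those that are not founders send their records to their centers in parallel. Each divides its record evenly among its $k$ links.
\end{enumerate}
In both cases the members of the newly attached units tell their lists the names of their new stores.

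\medskip
In case (b) the vertex $w$ is unattached, so by (I4) it is not yet the center of an open relay hub. New ports are given only to heavy vertices that hold no vacant port of that rank. Hence (I3) and (I4) hold after every single choice, which justifies the use of Lemma~\ref{lem:hubs}. The transfers and announcements restore (I1) and (I2).

\begin{lemma}\label{lem:compress}
Suppose that $\Compress(v)$ forms $b$ bundles and attaches units of total weight $y$. Then it takes $O(b+y)$ rounds and $O(T(b+y))$ messages. When it ends, $|\Ss(v)|=O(T\log T)$.
\end{lemma}
\begin{proof}
Rule 1 sends $O(d)$ words over each of $T$ distinct edges, and makes $O(Td)$ announcements. So it takes $O(d)$ rounds and $O(Td)$ messages. It forms more than $Td/(4T)=d/4$ bundles.

Rule 2 attaches $T$ units, each of weight at least $1$. A unit of weight $k$ has $O(kT)$ words in its records, and it accounts for $O(kT)$ messages in all. The choices in case (b) take $O(1)$ rounds each. In the transfer every link carries $O(T)$ words, so it takes $O(T)$ rounds by Lemma~\ref{lem:cong}. Thus Rule 2 takes $O(T)$ rounds.

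The procedure ends, because Rule 1 decreases the number of loose vertices, and Rule 2 decreases the number of unattached units without making any vertex loose. At the end $\Ss(v)$ contains fewer than $T$ loose vertices for each of the $\lceil\log_2 2T\rceil$ values of $d$, and fewer than $2T$ unattached units. It contains fewer than $6T$ hubs by Lemma~\ref{lem:hubs}.
\end{proof}

\subsection{The operations}
\begin{itemize}
\item $\Count(v,J)$. The vertex $v$ asks its keeper for the number of vertices of $L(v)$ with a label in $J$. If $v$ is heavy, it adds the number of such light neighbours, which it knows by (I2).

\item $\Set(v,a)$. If $v$ is heavy, it first runs $\Compress(v)$. It then sends the new label to its own keeper, and once to each store in $\Ss(v)$. The keeper of such a store updates all the records of that store that contain $v$. If $v$ is light, it also sends the label to each heavy neighbour, which passes its new flag to its own keeper.

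\item $\Find(v)$. If $v$ is heavy, it first runs $\Compress(v)$. It then asks each store in $\Ss(v)$ for one exposed member $w$ with $v\in L(w)$. The keeper answers from its records. If $v$ is light, it also asks each heavy neighbour, which finds out by a \Count{} whether it is exposed. The vertex $v$ returns any of the candidates. The operation $\Find_0(v)$ is the same, with ``label $0$'' in place of ``exposed''.
\end{itemize}

For every neighbour $w$ of $v$, either $v\in L(w)$, or $v$ is light and $w$ is heavy. So the operations are correct and preserve the invariants. Outside \Compress, each unit carries $O(1)$ messages in an operation, and so does each edge at $v$. By Lemma~\ref{lem:cong} this takes $O(1)$ rounds. A \Count{} sends $O(1)$ messages and changes nothing. The other operations send $O(1+\min\{\deg(v),T\log T\})$ messages outside \Compress. For heavy $v$ this follows from Lemma~\ref{lem:compress}, and for light $v$ from $\deg(v)<2T$.

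\subsection{Edge updates}
An update of the edge $uv$ is handled in five steps. All vertices involved in a step act in parallel.

\begin{enumerate}
\item \textbf{Classes.} The endpoints update their degrees and classes. After an insertion they exchange their classes and labels. An endpoint that is light, or has just turned heavy, sends its class, degree and label to its at most $2T$ neighbours. Now every vertex knows its new list.

\item \textbf{Hits.} A link that contains a deleted edge is \emph{broken}, and its port is lost. The endpoints of the deleted edge report this to the two ends of the link. A vacant port is lost if it is the deleted edge or if its holder has turned light, and the center is informed. A bundle that contains $u$ or $v$ receives a \emph{hit}. An attached heavy vertex other than a founder receives one hit for each vertex that enters or leaves its list, one for each of its links that breaks, and one if it turns light.

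\item \textbf{Releases.} Every bundle that is hit is \emph{dissolved}: its members cease to be in a unit or a hub, and the light ones become loose. An attached heavy vertex is \emph{released} if the number of hits since it was attached has reached its weight. It becomes unattached, or loose if it has turned light. In both cases the keeper discards the records, and all ports of the unit are lost.

\item \textbf{Closing.} A hub that has now lost at least half of its ports \emph{closes}. The center sends a notice over every remaining port, and these ports cease to exist. All bundles of the hub are dissolved, and all its heavy vertices, including the founder, are released.

\item \textbf{Records.} Consider a vertex whose bundle was dissolved, that was released, or that changed its class. It becomes its own keeper, and exchanges one message with each vertex of its list. In this way it rebuilds its record and announces its store and degree. A vertex that has turned heavy also collects the labels of its light neighbours. Every other vertex whose list or flag has changed reports the change to its keeper, and tells the new vertices of its list the name of its store.
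\end{enumerate}

\begin{lemma}\label{lem:update}
The five steps take a fixed constant number of rounds and restore the invariants.
\end{lemma}
\begin{proof}
We first check that an attached vertex $w$ that turns light is released. Suppose that $w$ was attached to a relay hub of rank $k$. If it was the founder, it had more than $2kT$ ports before the update. Otherwise it had received fewer than $k$ hits, so its list had more than $8kT-k$ vertices. In either case its degree after the update exceeds $T$, so it does not turn light. Hence $w$ was attached to a direct hub, and one hit releases it.

Next we check that all notices can be delivered. The edges of a bundle, including its port, form a tree. If the deleted edge belongs to this tree, each of the two parts contains an endpoint of that edge, which knows that the bundle is hit. Otherwise the tree is intact and contains the member that was hit. So the members, the head and the center can all be informed. A released heavy vertex informs its center over all its unbroken links. If none is left, the center has seen them all break. An attached unit that survives Step 3 and is not a founder has fewer broken links than its weight. So it has an unbroken link for Steps 4 and 5.

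Releasing or dissolving a unit loses only ports of its own hub. Hence a closing causes no further closing, and (I3) holds after Step 4. Steps 2 and 4 preserve (I4), since a founder is released only when its hub closes.

A light vertex changes its list only if it is an endpoint, and then any bundle containing it is dissolved. So the surviving bundles have unchanged degrees and records. A vertex that stays heavy has at most two changes in its list, since only $u$ and $v$ can enter or leave it. It has received the relevant labels in Step 1. Therefore Step 5 restores (I1) and (I2).

In every step each unit sends $O(1)$ words along each of its edges, and each vertex sends $O(1)$ further words to each neighbour. By Lemma~\ref{lem:cong}, each step fits in a constant number of rounds.
\end{proof}

\subsection{Analysis}
Fix a sequence of $U$ updates, interleaved with operations. Operations cause no hits, losses or releases. We count these events in the order in which they cause one another.

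\begin{lemma}\label{lem:count}
The total number of bundles formed, and the total weight of all attachments, are $O(U)$. The five steps send $O(TU)$ messages over all updates.
\end{lemma}
\begin{proof}
\emph{Hits.} A vertex is the endpoint of at least $T$ updates before its first change of class, and between any two changes. So there are at most $2U/T$ changes of class. Each causes $O(T)$ changes of lists and $O(T)$ hits. Apart from these, an update changes at most two lists and hits at most two bundles, and by Lemma~\ref{lem:cong} it breaks at most four links. Hence there are $O(U)$ changes of lists and $O(U)$ hits.

\emph{Step 3.} A unit that is dissolved or released in Step 3 has received at least as many hits as its weight, where an unattached bundle counts as weight $1$. So these units have total weight $O(U)$.

\emph{Lost ports.} A deleted edge loses $O(1)$ ports in Step 2. A vertex that turns light gives up at most $T$ vacant ports, as they are distinct edges at that vertex. A unit removed in Step 3 has no more ports than its weight. So $O(U)$ ports are lost in total.

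\emph{Step 4.} Consider a hub that was opened with $p$ ports and closes. It has lost at least $p/2$ of them. Each of its units other than the founder was given as many ports as its weight, and ports are never reused. The weight of the founder is at most $p$. So the closing removes units of total weight at most $2p$. By the bound on lost ports, $p$ sums to $O(U)$ over all closings.

\emph{Formations and attachments.} Every bundle that was formed, and every attachment that was made, has ended in Step 3 or Step 4 or still exists. Those that ended contribute $O(U)$. In the final graph, a bundle has total degree at least $T$. An attached heavy vertex of weight $k$ has degree at least $kT$. This is clear for direct hubs, and for relay hubs it follows from the bounds $2kT$ and $8kT-k$ in the proof of Lemma~\ref{lem:update}. The final graph has at most $U$ edges, so what still exists contributes $O(U/T)$. This proves the first claim.

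\emph{Messages.} Step 1 sends $O(T)$ messages per update. The notices in Steps 2--4 cost $O(1)$ for each lost port, $O(T)$ for each dissolved bundle, and $O(p)$ for each closing.

In Step 5, a dissolved bundle or a change of class costs $O(T)$. A released vertex of weight $k$ that is not a founder has a list of length $O(kT)$. Indeed, the list was shorter than $16kT$ at its attachment, and fewer than $k$ changes preceded the current update. The list of a founder has at most $T^2\le Tp$ vertices by Lemma~\ref{lem:hubs}. The remaining reports cost $O(1)$ for each change of a list and $O(1)$ for each update. By the counts above, the total is $O(TU)$.
\end{proof}

By Lemmas~\ref{lem:compress} and~\ref{lem:count}, all calls of \Compress{} together take $O(U)$ rounds and $O(TU)$ messages. Apart from these calls, every update and every operation takes $O(1)$ rounds. With $Q$ operations, the total is therefore $O(U+Q)$ rounds and
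\[O\big(TU+Q\min\{\Delta,T\log T\}\big)\]
messages. If $\Delta\ge2T$, this is $O((U+Q)\min\{\Delta,T\log T\})$. If $\Delta<2T$, no vertex ever turns heavy and all vertices stay loose. Every update and every operation then sends $O(\Delta)$ messages.

Finally, $T\log T=O(\min\{\sqrt n\log n,m^{1/3}\log m\})$. A vertex that runs \Compress{} knows the duration of each rule that it applies, so it knows when its operation has ended. We have proved the theorem on neighbourhood operations.

\begin{reOps}[Neighbourhood operations]
Any sequence of $U$ edge updates and $Q$ operations can be processed deterministically in $O(U+Q)$ rounds with $O((U+Q)\mu)$ messages.
\end{reOps}

Combining it with Theorem~\ref{thm:red} gives the main result.

\begin{reMIS}[Fully dynamic MIS (distributed)]
In the CONGEST model, an MIS can be maintained deterministically under edge insertions and deletions with amortized $O(1)$ rounds, at most $2$ adjustments, and $O(\min\{\Delta,\sqrt n\log n,m^{1/3}\log m\})$ messages per update.
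\end{reMIS}

\noindent\textbf{Note:} Since the algorithm is deterministic, the bounds hold even if the adversary sees all stores, links and messages.

\section{Maximal Matching and Coloring}
\paragraph{Matching.} Matched vertices have label $1$ and free vertices have label $0$. If an edge is inserted between two free vertices, they are matched, and they set their labels in turn.

Suppose that a matched edge $uv$ is deleted, and let $u$ have the smaller identifier. The vertex $u$ calls $\Find_0(u)$. If a vertex $w$ is returned, $u$ is matched to $w$, and $w$ calls $\Set(w,1)$. Otherwise $u$ calls $\Set(u,0)$. Then $u$ uses the last message on the deleted edge to pass control to $v$, which does the same. Other updates do not change the matching.

The vertices that were free before the deletion are pairwise non-adjacent. Each of $u$ and $v$ remains free only if it has no free neighbour, and they are no longer adjacent to each other. So the matching stays maximal, with $O(1)$ operations and adjustments per update.

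\paragraph{Coloring.} The label of a vertex is its color in $\{1,\dots,\Delta+1\}$, initially $1$. A deletion needs no recoloring. If an edge is inserted between two vertices of equal color, one of them, say $v$, looks for a missing color by binary search.

It keeps an interval $J$ with $\Count(v,J)<|J|$. The full palette has this property, as $\deg(v)\le\Delta$. If $J$ has it, so does one of its two halves. After $O(\log\Delta)$ calls of \Count, the interval is a single color that no neighbour uses, and $v$ takes it by one \Set. The search costs $O(\log\Delta)=O(\mu)$ messages.

Applying Theorem~\ref{thm:ops} to the two algorithms gives the following.

\begin{reOther}[Matching and Coloring]
With amortized $O(1)$ adjustments and $O(\mu)$ messages per update, one can deterministically maintain (a) a maximal matching in amortized $O(1)$ rounds, if a deleted edge may carry one last message, and (b) a $(\Delta+1)$-coloring in amortized $O(\log\Delta)$ rounds, if $\Delta$ is known.
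\end{reOther}

\section{Conclusion}
An MIS of a dynamic network can be repaired deterministically with a constant amortized number of rounds and adjustments, and with polynomially fewer than $\sqrt m$ messages. Under the hypothesis used in~\cite{BBFKS26}, this is less than the update time of any combinatorial centralized algorithm against an adaptive adversary. The centralized update time is therefore not the limit for distributed dynamic algorithms.

Three questions remain. The first is whether polylogarithmically many messages suffice. Our algorithm answers exact neighbourhood queries for arbitrary labels, and makes no use of the freedom to choose the MIS. The second is whether the bound $m^{1/3}$ can be achieved in terms of the current number of edges, without a known upper bound. The third is the centralized question of Gupta and Khan~\cite{GK18}, namely whether $O(\sqrt m)$ update time is possible deterministically.

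\end{document}
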